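\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Cs}{\ensuremath{C^{\ast}}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\bd}{\partial_F}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\title{Just Non-Amenable Groups and the Furstenberg Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

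\begin{abstract}
  We prove that in a discrete group with trivial amenable radical, the
  stabilisers of the Furstenberg boundary generate a group lying between
  $\bigoplus A_i$ and $\bigoplus \Aut(A_i)$, where the $A_i$ are subnormal,
  hereditarily just non-amenable and not \Cs-simple. This gives a criterion for
  \Cs-simplicity in terms of normal subgroups alone. It also reduces the question
  whether residually finite groups with trivial amenable radical are \Cs-simple
  to the hereditarily just non-amenable case. We answer that question positively
  for two classes of groups, but leave it open in general.
\end{abstract}

\section{Introduction}
A discrete group is \Cs-simple if its reduced \Cs-algebra is simple, as Powers
\cite{Powers} showed to be the case for non-abelian free groups. Such a group has
trivial amenable radical, and for a long time the converse was open. Kalantar and
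Kennedy \cite{KK} used Hamana's equivariant injective envelopes \cite{Hamana} to
turn the problem into one about freeness of the action on the Furstenberg
boundary, see also \cite{BKKO, Kennedy}. Le Boudec \cite{LB} then found
counterexamples among groups acting on trees. The converse does hold for linear
groups \cite{BKKO}, for branch groups \cite{LBMB}, and for groups with rapid decay
\cite{BGK}. Francoeur and Le Boudec \cite{FLB} proved it for residually finite
groups whose amenable subgroups are virtually soluble, or more generally are
detected by laws. They record as an open question whether it holds for all
residually finite groups.

None of Le Boudec's groups is residually finite, and some are virtually simple.
We show that a scarcity of normal subgroups is present in every counterexample.
A group with trivial amenable radical that is not \Cs-simple has a subnormal
subgroup that is not \Cs-simple and is \emph{just non-amenable}, meaning that it is
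non-amenable while all its proper quotients are amenable. Moreover, finitely many
such subgroups account for each element that fixes a point of the boundary. In
particular, a group is \Cs-simple as soon as each of its non-trivial subnormal
subgroups has a non-amenable proper quotient. No assumption is made on its
geometry, its amenable subgroups or its cardinality.

In Section~\ref{sec:chains} we bound the non-amenable length of the normal closure
of an element with a fixed point in the boundary. In Section~\ref{sec:subnormal}
we show that such elements cannot move a subnormal subgroup off itself. The two
facts are combined in Section~\ref{sec:components} to prove the structure theorem,
Theorem~\ref{thm:structure}, which we apply to residually finite groups in
Section~\ref{sec:rf}.

\medskip
\textbf{Remarks.}
We do not settle the question of \cite{FLB} in full. We prove that it is
equivalent to its special case for hereditarily just non-amenable groups, and we
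answer it for the groups in Corollary~\ref{cor:rf}. The closest earlier result to
our structure theorem is \cite[Theorem~1.4]{BKKO}, on \Cs-simplicity of a normal
subgroup and its centraliser. We borrow from its proof the use of products of
boundaries of normal subgroups and quotients. The treatment of subnormal subgroups
is modelled on Wilson's theory of just infinite groups \cite{Wilson}, and the
commutator arguments are relatives of those of Le Boudec and Matte Bon \cite{LBMB}.

\section{Preliminaries}\label{sec:preliminaries}
All groups are discrete, and the trivial group counts as \Cs-simple. We write
$\Rad(G)$ for the amenable radical of $G$, its largest amenable normal subgroup.
It is characteristic. Hence if $\Rad(G)=1$, then every subnormal subgroup of $G$
has trivial amenable radical, and every non-trivial one is non-amenable and has
trivial centre. We use this without further mention.

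A compact Hausdorff $G$-space $X$ is a \emph{$G$-boundary} if the weak$^\ast$
closure of the orbit of every probability measure on $X$ contains all point
masses. Boundaries are minimal. The \emph{Furstenberg boundary} $\bd G$ is the
$G$-boundary that maps equivariantly onto every other one \cite{Glasner}. For
$g\in G$ we let $\Fix(g)$ be its fixed point set in $\bd G$, and $G_x$ denotes the
stabiliser of $x \in \bd G$. We need the following results, for which see
\cite{KK} and \cite[Sections 2, 3 and 5]{BKKO}. Part (a) is due to Furman
\cite{Furman}.

\begin{theorem}\label{thm:known}
  Let $G$ be a group and $N$ a normal subgroup.
  \begin{enumerate}
    \item The kernel of the action of $G$ on $\bd G$ is $\Rad(G)$.
    \item Each stabiliser $G_x$ is amenable, and each set $\Fix(g)$ is clopen.
    \item $G$ is \Cs-simple if and only if it acts freely on $\bd G$.
    \item $C(\bd G)$ is $G$-injective. In particular, there is a $G$-equivariant
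      unital positive map $\ell^\infty(G)\to C(\bd G)$.
    \item The action of $N$ on $\bd N$ extends to $G$, making $\bd N$ a
      $G$-boundary.
    \item If $G$ is \Cs-simple, then so is $N$.
  \end{enumerate}
\end{theorem}

Let $E(G)$ be the normal subgroup of $G$ generated by all the stabilisers $G_x$.
Following \cite{FLB} we call it the \emph{envelope}. By (c), it is trivial exactly
when $G$ is \Cs-simple. By (e), there is a $G$-map $\bd G\to\bd E(G)$, so every
element of a stabiliser $G_x$ also fixes a point of $\bd E(G)$. Therefore
\begin{equation}\label{eq:idempotent}
  E(E(G))=E(G).
\end{equation}

\begin{definition}
  A normal subgroup $K$ of $G$ is \emph{just non-amenable in $G$} if $K$ is
  non-amenable and $K/L$ is amenable for every non-trivial $L\leq K$ that is normal
  in $G$. A group is \emph{just non-amenable} if it is so in itself. A non-trivial
  group is \emph{hereditarily just non-amenable} if all its non-trivial subnormal
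  subgroups are just non-amenable.
\end{definition}

The next lemma is essentially contained in \cite[Section~5]{BKKO}. We include the
argument.

\begin{lemma}\label{lem:centralise}
  Let $K$ be a normal subgroup of $G$ and let $g\in G$ satisfy
  $\Fix(g)\neq\emptyset$. If $K$ is \Cs-simple, then $g$ centralises $K$.
\end{lemma}
\begin{proof}
  Finitely many translates of the clopen set $\Fix(g)$ cover $\bd G$. Its image in
  $\bd K$ is thus a closed set with non-empty interior, so $g$ fixes a non-empty
  open set $W\subseteq \bd K$ pointwise. If $k\in K$ and $kW\cap W\neq\emptyset$,
  then $kgk^{-1}g^{-1}\in K$ fixes the points of $kW\cap W$. It is trivial, since
  $K$ acts freely.

  It remains to see that the subgroup $K'$ generated by these $k$ is all of $K$.
  The open sets $kK'W$, indexed by the cosets in $K/K'$, are pairwise disjoint, and
  they cover $\bd K$ by minimality. So $K/K'$ is finite and is an equivariant image
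  of $\bd K$. A finite boundary carries an invariant probability measure and is
  therefore a point.
\end{proof}

\section{Chains of Normal Subgroups}\label{sec:chains}
Let $L\leq K$ be normal subgroups of $G$. Theorem~\ref{thm:known}(e), applied to
$G/L$, makes $\bd(K/L)$ a $G$-boundary on which $L$ acts trivially and $K$ acts
minimally. The action of $K$ is trivial only if $K/L$ is amenable. Along a chain of
normal subgroups, these boundaries are independent of each other.

\begin{lemma}\label{lem:product}
  Let $K_0\geq K_1\geq\dots\geq K_n$ be normal subgroups of $G$ and put
  $Y_i=\bd(K_{i-1}/K_i)$. Then there is a surjective $G$-map
  $\bd G\to Y_1\times\dots\times Y_n$.
\end{lemma}
\begin{proof}
  The $G$-maps $\bd G\to Y_i$ combine to a $G$-map into the product, so it suffices
  to show that the product is minimal. Let $Z$ be a non-empty closed invariant
  subset. The group $K_{n-1}$ acts trivially on $Y_1,\dots,Y_{n-1}$ and minimally on
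  $Y_n$. Hence $Z=Z'\times Y_n$ for a closed invariant set
  $Z'\subseteq Y_1\times\dots\times Y_{n-1}$, and we conclude by induction on $n$.
\end{proof}

If $\Fix(g)\neq\emptyset$, we let $c_G(g)$ be the least number of conjugates of $g$
whose fixed point sets cover $\bd G$. It is finite because $\Fix(g)$ is open and
$\bd G$ is compact and minimal.

\begin{proposition}\label{prop:length}
  Let $g\in G$ satisfy $\Fix(g)\neq\emptyset$, and let $M$ be its normal closure. In
  any chain $K_0\geq\dots\geq K_n$ of normal subgroups of $G$ contained in $M$,
  fewer than $c_G(g)$ of the factors $K_{i-1}/K_i$ are non-amenable.
\end{proposition}
\begin{proof}
  Put $c=c_G(g)$ and let $g_1,\dots,g_c$ be conjugates of $g$ whose fixed point sets
  cover $\bd G$. Suppose that the factors with distinct indices $i(1),\dots,i(c)$
  are non-amenable. In the notation of Lemma~\ref{lem:product}, $M$ then acts
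  non-trivially on each $Y_{i(j)}$. The kernel of the action of $G$ on $Y_{i(j)}$ is
  normal, so it does not contain $g_j$. Choose $y_j\in Y_{i(j)}$ with
  $g_jy_j\neq y_j$. By Lemma~\ref{lem:product}, a single point $x\in\bd G$ lies over
  all the $y_j$. None of the $g_j$ fixes $x$, which is a contradiction.
\end{proof}

\begin{corollary}\label{cor:atoms}
  Let $\Rad(G)=1$ and let $N\leq E(G)$ be a non-trivial normal subgroup of $G$. Then
  $N$ is not \Cs-simple, and it contains a normal subgroup of $G$ that is just
  non-amenable in $G$.
\end{corollary}
\begin{proof}
  As $N$ is not abelian, it is not centralised by $E(G)$. So some $g$ with
  $\Fix(g)\neq\emptyset$ does not centralise $N$, and $N$ is not \Cs-simple by
  Lemma~\ref{lem:centralise}.

  Let $M$ be the normal closure of $g$. The group $M\cap N$ contains the commutators
  of $g$ with elements of $N$, so it is non-trivial and hence non-amenable. By
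  Proposition~\ref{prop:length} there is a chain $M\cap N=K_0\geq\dots\geq K_n=1$ of
  normal subgroups of $G$ with the largest possible number of non-amenable factors.
  Let $K_{i-1}/K_i$ be the last of these. Then $K_i$ is amenable and hence trivial.
  If $L\leq K_{i-1}$ is non-trivial and normal in $G$, then $L$ is non-amenable, so
  $K_{i-1}/L$ is amenable by the choice of the chain. Thus $K_{i-1}$ is just
  non-amenable in $G$.
\end{proof}

\section{Subnormal Subgroups of the Envelope}\label{sec:subnormal}
A subgroup provided by Corollary~\ref{cor:atoms} need not be just non-amenable as a
group, since it may be a direct sum whose summands are permuted by $G$. We now show
that the envelope cannot permute summands in this way.

We say that $B$ has \emph{defect at most $r$} in $G$ if there is a series
$B=B_r\trianglelefteq\dots\trianglelefteq B_0=G$, and we write $B^{(s)}$ for the
$s$-th derived subgroup. The following lemma is pure group theory. Its last step is
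the familiar argument for stability groups, compare \cite{Hall}.

\begin{lemma}\label{lem:commute}
  Let $\Rad(G)=1$, and let $B$ and $C$ be subnormal subgroups of defect at most $r$
  and $s$, respectively. If $B\cap C=1$, then $B^{(s)}$ commutes with $C^{(s)}$.
\end{lemma}
\begin{proof}
  We use induction on $r$. If $r=0$, then $C=1$. Let $r\geq1$, let $B_1$ be the first
  proper term in the notation above, and put $D=C\cap B_1$. For $c\in C$, the groups
  $cBc^{-1}$ and $D$ have defect at most $r-1$ and $s$ in $B_1$ and intersect
  trivially. By induction, $D^{(s)}$ commutes with
  \[
    N=\bigl\langle cB^{(s)}c^{-1} : c\in C\bigr\rangle\leq B_1 .
  \]
  The group $N$ is normalised by $C$, so $N\cap C$ is normal in $C$. It is contained
  in $D$ and centralises $D^{(s)}$, so its $s$-th derived subgroup is abelian. Being
  soluble and subnormal in $G$, the group $N\cap C$ is trivial.

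  Put $N_0=N$ and $N_{j+1}=[N_j,C]\leq N$. If
  $C=C_s\trianglelefteq\dots\trianglelefteq C_0=G$, then $N_j\leq C_j$ for all $j$,
  whence $N_s\leq N\cap C=1$. We claim that $C^{(j)}$ centralises $N_{s-j}$ for
  $0\leq j\leq s$. This is clear for $j=0$. If it holds for some $j<s$, then
  \[
    \bigl[[N_{s-j-1},C^{(j)}],C^{(j)}\bigr]\leq\bigl[N_{s-j},C^{(j)}\bigr]=1,
  \]
  and the three subgroups lemma gives the claim for $j+1$. Hence $C^{(s)}$
  centralises $N$, which contains $B^{(s)}$.
\end{proof}

\begin{proposition}\label{prop:displace}
  Let $\Rad(G)=1$ and let $B$ be a non-trivial subnormal subgroup of $G$. Then
  $B\cap gBg^{-1}\neq1$ for all $g\in E(G)$.
\end{proposition}
\begin{proof}
  Assume first that $U=\Fix(g)$ is non-empty, and suppose that $B\cap gBg^{-1}=1$. By
  Lemma~\ref{lem:commute}, after replacing $B$ with one of its derived subgroups we
  may assume that $B$ and $gBg^{-1}$ generate their direct product. The new group $B$
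  is still subnormal and non-amenable.

  If a group acts minimally on a compact space, then the union of the minimal closed
  invariant sets of a normal subgroup is non-empty and invariant, hence dense.
  Applying this successively along a subnormal series, we find a minimal closed
  $B$-invariant set $Z\subseteq\bd G$ that meets the open set $U$. Fix
  $x\in Z\cap U$ and let
  \[
    R=\{b\in B : b^{-1}x\in U\}.
  \]
  Finitely many $B$-translates of $U$ cover $Z$, so finitely many right translates of
  $R$ cover $B$. Thus $R$ generates a subgroup of finite index in $B$.

  For $b\in R$, both $g$ and $bgb^{-1}$ fix $x$. Hence
  \[
    b\cdot(gb^{-1}g^{-1})\in G_x\cap(B\times gBg^{-1}).
  \]
  The group on the right is amenable, and its projection to the first factor contains
  $R$. So $B$ is amenable, which is a contradiction.

  For general $g\in E(G)$ we prove the statement for all $B$ at once, by induction on
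  the length of $g$ as a product of elements with fixed points. Write $g=g_1g_2$,
  where $\Fix(g_1)\neq\emptyset$ and $g_2$ is shorter. Then $B'=B\cap g_2Bg_2^{-1}$ is
  non-trivial and subnormal, and
  $1\neq B'\cap g_1B'g_1^{-1}\leq B\cap gBg^{-1}$.
\end{proof}

\begin{lemma}\label{lem:descent}
  Let $\Rad(G)=1$ and let $K\leq E(G)$ be subnormal in $G$. Let $L$ be a normal
  subgroup of $K$ that is just non-amenable in $K$ and not \Cs-simple. Then $L$ is
  just non-amenable.
\end{lemma}
\begin{proof}
  We have $\Rad(L)=1$ and $E(L)\neq1$. By Corollary~\ref{cor:atoms}, $L$ has a normal
  subgroup $L_0$ that is just non-amenable in $L$. For $k\in K$ the same is true of
  $kL_0k^{-1}$, and this group meets $L_0$ non-trivially by
  Proposition~\ref{prop:displace}. Its image in $L/L_0$ is therefore an amenable
  normal subgroup. It follows that the normal closure $L_1$ of $L_0$ in $K$ has
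  amenable image in $L/L_0$. Since $L$ is just non-amenable in $K$, the quotient
  $L/L_1$ is amenable as well. So $L/L_0$ is amenable.

  Now let $N$ be a non-trivial normal subgroup of $L$. It is non-amenable, so it does
  not embed in $L/L_0$, that is, $N\cap L_0\neq1$. Then $L_0/(N\cap L_0)$ is amenable,
  and hence so are $L/(N\cap L_0)$ and $L/N$.
\end{proof}

\section{The Components of a Group}\label{sec:components}
We can now describe the envelope. Direct sums below are restricted direct products.

\begin{theorem}\label{thm:structure}
  Let $G$ be a group with trivial amenable radical. There is a family
  $(A_i)_{i\in I}$ of normal subgroups of $E(G)$, permuted by $G$, with the following
  properties.
  \begin{enumerate}
    \item Each $A_i$ is hereditarily just non-amenable, and none of its non-trivial
      subnormal subgroups is \Cs-simple.
    \item The $A_i$ generate their direct sum.
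    \item Conjugation embeds $E(G)$ in $\bigoplus_{i\in I}\Aut(A_i)$, so that
      \[
        \bigoplus_{i\in I}A_i\;\leq\;E(G)\;\leq\;\bigoplus_{i\in I}\Aut(A_i).
      \]
  \end{enumerate}
  In particular, $G$ is \Cs-simple if and only if $I$ is empty.
\end{theorem}
We call the $A_i$ the \emph{components} of $G$.
\begin{proof}
  Write $E=E(G)$, and let $\mathcal J$ be the set of normal subgroups of $E$ that are
  just non-amenable in $E$. By Equation~\eqref{eq:idempotent} and
  Corollary~\ref{cor:atoms}, every non-trivial normal subgroup of $E$ contains a member
  of $\mathcal J$ and fails to be \Cs-simple.

  For $A\in\mathcal J$, let $\hat A$ be the preimage in $E$ of $\Rad(E/A)$. A
  non-trivial $N\leq\hat A$ that is normal in $E$ cannot embed in the amenable group
  $\hat A/A$. So $N\cap A\neq1$, and $\hat A/(N\cap A)$ is amenable. Hence
  $\hat A\in\mathcal J$, and applying the construction to $\hat A$ returns $\hat A$. If
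  $A,A'\in\mathcal J$ intersect non-trivially, then $\hat A$ and $\hat A'$ both equal
  the preimage of $\Rad(E/(A\cap A'))$.

  Let $(A_i)_{i\in I}$ list the distinct groups $\hat A$. The family is invariant under
  all automorphisms of $E$, so $G$ permutes it. Distinct members intersect trivially
  and therefore commute. As they have trivial centre, (b) follows.

  Each $A_i$ is just non-amenable by Lemma~\ref{lem:descent} with $K=E$, and it is not
  \Cs-simple. For (a) it suffices to show that these two properties pass from a
  subnormal subgroup $K$ of $A_i$ to any non-trivial normal subgroup $L$ of $K$. The
  centraliser of $L$ in $K$ is normal and meets $L$ trivially. It thus embeds in the
  amenable group $K/L$ and is trivial. Since $K$ has a non-trivial element fixing a
  point of $\bd K$, Lemma~\ref{lem:centralise} shows that $L$ is not \Cs-simple.
  Clearly $L$ is just non-amenable in $K$, so it is just non-amenable by
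  Lemma~\ref{lem:descent}.

  We turn to (c). If the kernel of $E\to\prod_i\Aut(A_i)$ were non-trivial, it would
  contain some $A\in\mathcal J$. Then $A$ would centralise $\hat A$ and be abelian,
  which is absurd. Finally, $E$ is generated by elements $g$ with a fixed point in
  $\bd E$. Let $M$ be the normal closure in $E$ of such a $g$, and suppose that $g$
  acts non-trivially on distinct components $A_1,\dots,A_n$. Each $M\cap A_j$ is then
  non-trivial, hence non-amenable. The products
  \[
    (M\cap A_j)\times\dots\times(M\cap A_n),\qquad j=1,\dots,n,
  \]
  followed by the trivial group, form a chain of normal subgroups of $E$ inside $M$
  with $n$ non-amenable factors. By Proposition~\ref{prop:length} we have $n<c_E(g)$.
  So $g$ centralises all but finitely many components.
\end{proof}

\begin{remark}
  There may be infinitely many components, and they need not be normal in $G$. Let $A$
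  be a non-amenable simple group that is not \Cs-simple, as constructed in \cite{LB},
  and let $G=A\wr\mathbb Z$. Every non-trivial normal subgroup of $G$ contains
  $\bigoplus_{\mathbb Z}A$, and the components are the summands.
\end{remark}

Together with Theorem~\ref{thm:known}(f), the theorem shows that \Cs-simplicity can be
tested on just non-amenable groups.

\begin{corollary}\label{cor:local}
  A group is \Cs-simple if and only if its amenable radical is trivial and all its
  hereditarily just non-amenable subnormal subgroups are \Cs-simple.
\end{corollary}

If there are no such subgroups, nothing remains to be tested.

\begin{corollary}\label{cor:criterion}
  Each of the following conditions implies that a group $G$ is \Cs-simple.
  \begin{enumerate}
    \item Every non-trivial subnormal subgroup $K$ of $G$ has a non-trivial normal
      subgroup $L$ with $K/L$ non-amenable.
    \item Every non-trivial normal subgroup $K$ of $G$ contains a non-trivial normal
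      subgroup $L$ of $G$ with $K/L$ non-amenable.
  \end{enumerate}
\end{corollary}
\begin{proof}
  Both conditions force $\Rad(G)=1$. Under (a) there are no components. Under (b),
  Corollary~\ref{cor:atoms} gives $E(G)=1$.
\end{proof}

\begin{remark}
  Condition (a) holds for countable acylindrically hyperbolic groups without
  non-trivial finite normal subgroups, because their non-trivial subnormal subgroups
  are SQ-universal \cite{DGO, Osin}. This recovers their \Cs-simplicity, first proved
  in \cite{DGO}.

  For an example of (b), let $A$ be any group with trivial amenable radical and let $G$
  be the group of locally constant maps from the Cantor set to $A$. A non-trivial
  normal subgroup $K$ contains a map that is constant and non-trivial on a non-empty
  clopen set $V$. Evaluation at a point $z\in V$ sends $K$ onto a non-trivial normal
  subgroup of $A$, which is non-amenable. Its kernel in $K$ contains non-trivial
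  commutators supported in $V\setminus\{z\}$. So $G$ is \Cs-simple even when $A$ is
  not.
\end{remark}

\section{Residually Finite Groups}\label{sec:rf}
Components of a residually finite group are residually finite. We show that they
cannot arise from the mechanism behind Le Boudec's examples, and that taking amenable
extensions and directed unions of groups built on that mechanism does not help.

Let a group $L$ act by homeomorphisms on a Hausdorff space $Y$ with at least three
points, not necessarily compact. The action is \emph{extremely proximal} if for all
non-empty open sets $U,V\subseteq Y$ there is $h\in L$ with
$h(Y\setminus U)\subseteq V$. We note three consequences.
\begin{itemize}
  \item The space $Y$ has no isolated points.
  \item There is no $L$-invariant mean on $Y$, as it would give mass at least $1/2$ to
    every non-empty open set.
  \item Every subgroup of finite index acts extremely proximally. Indeed, we may shrink
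    $U$ and $V$ to be disjoint, and then all positive powers of $h$ map $Y\setminus U$
    into $V$.
\end{itemize}
An isometric action on a Gromov hyperbolic space is of \emph{general type} if it has
two loxodromic elements with no common fixed point at infinity. The induced action on
the limit set is then extremely proximal, since loxodromic elements have north--south
dynamics and their pairs of fixed points are dense, see \cite{DSU}.

The first lemma is a form of Powers' argument.

\begin{lemma}\label{lem:open}
  Let $F\subseteq G$ be a finite set with $\bd G=\bigcup_{f\in F}\Fix(f)$. Let a
  subgroup $L\leq G$ containing $F$ act extremely proximally on $Y$. Then every
  non-empty open subset of $Y$ contains a non-empty open set that is fixed pointwise by
  an element of $F$.
\end{lemma}
\begin{proof}
  Otherwise, shrinking an offending open set once for each $f\in F$, we obtain a
  non-empty open set $W$ with $fW\cap W=\emptyset$ for all $f\in F$. Choose
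  $h_1,h_2,h_3\in L$ such that the sets $D_i=h_i(Y\setminus W)$ are pairwise disjoint.
  Fix $x\in\bd G$ and pick $f_i\in F$ fixing $h_i^{-1}x$. The elements
  $a_i=h_if_ih_i^{-1}$ lie in the amenable group $G_x\cap L$, which preserves a mean
  $m$ on $Y$. Since $a_i(Y\setminus D_i)\subseteq D_i$, we get $m(D_i)\geq1/2$ for
  three disjoint sets.
\end{proof}

\begin{lemma}\label{lem:nilpotent}
  Let a residually finite group $L$ act extremely proximally on $Y$. Let $f\in L$ and
  let $D$ be a proper closed subset of $Y$. Suppose that
  \[
    \bigl[[h_1fh_1^{-1},h_2fh_2^{-1}],h_3fh_3^{-1}\bigr]=1
  \]
  for all $h_1,h_2,h_3\in L$ such that $h_1D$, $h_2D$ and $h_3D$ are pairwise disjoint.
  Then the normal closure of $f$ in $L$ is nilpotent.
\end{lemma}
\begin{proof}
  Let $h_1,h_2,h_3\in L$ be arbitrary and let $N$ be a normal subgroup of finite index.
  As $N$ acts extremely proximally, there are $n_i\in N$ such that the sets $n_ih_iD$
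  are pairwise disjoint. So the displayed relation holds modulo $N$, and by residual
  finiteness it holds in $L$. The conjugates of $f$ therefore generate a group of
  nilpotency class at most two.
\end{proof}

\begin{theorem}\label{thm:rf}
  Let $G$ be a residually finite group with trivial amenable radical that is not
  \Cs-simple.
  \begin{enumerate}
    \item No component of $G$ has an extremely proximal action, and every
      finite-dimensional linear representation of a component has amenable image.
    \item There is a finite subset of $G$ with the following property: no subgroup
      containing it has an extremely proximal action in which the pointwise stabilisers
      of all non-empty open sets are amenable.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (a) Let $A$ be a component. A linear representation with non-amenable image would be
  faithful, but linear groups with trivial amenable radical are \Cs-simple
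  \cite[Theorem~1.6]{BKKO}.

  Suppose that $A$ acts extremely proximally on $Y$. The action has no invariant mean
  and all proper quotients of $A$ are amenable, so the action is faithful. As $A$ is not
  \Cs-simple, $\bd A$ is covered by the fixed point sets of finitely many non-trivial
  elements. By Lemma~\ref{lem:open}, one of them, say $f$, acts trivially outside a
  proper closed set $D\subseteq Y$. Conjugates of $f$ with disjoint supports commute,
  so the normal closure of $f$ in $A$ is nilpotent by Lemma~\ref{lem:nilpotent}. This
  contradicts $\Rad(A)=1$.

  (b) Write $X=\bd G$. Choose a finite set $F\subseteq G\setminus\{1\}$ that is minimal
  with the property that the fixed point sets of its elements cover $X$. Fix $f\in F$
  and put $F'=F\setminus\{f\}$.

  Let $\mathcal C$ be the closed set of probability measures on $X$ that are invariant
  under some element of $F'$. By minimality of $F$, it does not contain all point
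  masses. Since $X$ is a boundary, the closed invariant set
  $\bigcap_{t\in G}t\mathcal C$ must be empty. By compactness,
  $\bigcap_{t\in T}t\mathcal C=\emptyset$ for a finite set $T\subseteq G$. Consequently,
  \begin{equation}\label{eq:nonamenable}
    \bigl\langle tf_tt^{-1}:t\in T\bigr\rangle
    \text{ is non-amenable for every choice of elements } f_t\in F'.
  \end{equation}
  Enlarging $T$, we may also assume that the conjugates $tft^{-1}$, $t\in T$, generate a
  non-amenable group.

  Suppose that a subgroup $L$ containing $F\cup T$ acts on a space $Y$ as described in
  (b). Let $O\subseteq Y$ be the union of the interiors of the fixed point sets of the
  elements of $F'$. If $O$ were dense, there would be a point
  $y\in\bigcap_{t\in T}tO$. We could then choose $f_t\in F'$ such that all the
  $tf_tt^{-1}$ fix a common neighbourhood of $y$ pointwise, contrary to
  \eqref{eq:nonamenable}. So some non-empty open set misses $O$. Shrinking it, we obtain
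  a non-empty open set $W$ with
  \[
    f'W\cap W=\emptyset\qquad\text{for all }f'\in F'.
  \]
  By Lemma~\ref{lem:open} we may shrink $W$ further so that an element of $F$ fixes it
  pointwise, and this element has to be $f$. Put $D=Y\setminus W$.

  The action on $Y$ may have a kernel, so we transport $D$ to $X$, where $G$ acts
  faithfully. Since $L$ acts freely on $G$ by left translation, there is an $L$-map
  $p\colon G\to Y$. Let $\Psi\colon\ell^\infty(G)\to C(X)$ be as in
  Theorem~\ref{thm:known}(d), and define
  \[
    m_x(P)=\Psi\bigl(1_{p^{-1}(P)}\bigr)(x)
    \qquad\text{for }x\in X\text{ and }P\subseteq Y.
  \]
  Each $m_x$ is a mean on $Y$, and $m_{hx}(hP)=m_x(P)$ for $h\in L$. If $f$ moves $x$,
  then some $f'\in F'$ fixes $x$. In that case the disjoint sets $W$ and $f'W$ have the
  same mass under $m_x$, so $m_x(D)\geq1/2$.

  Now let $h_1,h_2,h_3\in L$ be such that the sets $D_i=h_iD$ are pairwise disjoint, and
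  put
  \[
    a_i=h_ifh_i^{-1},\qquad S_i=\{x\in X: m_x(D_i)\geq1/2\}.
  \]
  We have just seen that $a_i$ acts trivially on $X\setminus S_i$. Each $a_j$ fixes
  $Y\setminus D_j$ pointwise, so it preserves all three sets $D_i$ and hence all three
  sets $S_i$. It follows that $[[a_1,a_2],a_3]$ acts trivially on each
  $X\setminus S_i$. As $S_1\cap S_2\cap S_3=\emptyset$, this commutator acts trivially
  on $X$ and is the identity. By Lemma~\ref{lem:nilpotent}, the normal closure of $f$ in
  $L$ is nilpotent, contradicting the choice of $T$.
\end{proof}

\begin{corollary}\label{cor:rf}
  Let $G$ be a residually finite group with trivial amenable radical. Then $G$ is
  \Cs-simple in each of the following cases.
  \begin{enumerate}
    \item Every hereditarily just non-amenable subnormal subgroup of $G$ is linear or
      has an action of general type on a Gromov hyperbolic space.
    \item Every finite subset of $G$ lies in a subgroup that has an action of general
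      type on a tree with amenable edge stabilisers.
  \end{enumerate}
\end{corollary}
\begin{proof}
  In case (a), Theorem~\ref{thm:rf}(a) shows that $G$ has no components. In case (b),
  consider the action of such a subgroup on its limit set. A non-empty open subset
  contains three distinct ends. Its pointwise stabiliser fixes the tripod that they span
  and so lies in an edge stabiliser. Now Theorem~\ref{thm:rf}(b) applies.
\end{proof}

\begin{remark}
  The subgroups in case (b) need not act faithfully on their trees, and they need not be
  \Cs-simple modulo their amenable radicals. They may, for instance, be extensions with
  amenable kernel of those groups from \cite{LB} that have amenable edge stabilisers.
\end{remark}

By Corollary~\ref{cor:local}, the question of Francoeur and Le Boudec is equivalent to
the following one, which we have not been able to answer. By Theorem~\ref{thm:rf}, an
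example would have no action of general type on a hyperbolic space and no linear
representation with non-amenable image.

\begin{question}
  Is there a residually finite, hereditarily just non-amenable group that is not
  \Cs-simple?
\end{question}

\end{document}
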